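\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The sharp lock principle for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lock principle of Frenck, Hanke and Hirsch is a positive mass theorem for spin manifolds in which mean-convex corners pay for mean-concave ones.
We prove it in all dimensions without the spin assumption. We also determine exactly which lower bounds on the jumps of the squared mean curvature, on the scalar curvature, and on the distances between the corners force the mass to be nonnegative.
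On spin manifolds, the jumps at mean-convex corners need only be bounded pointwise. At mean-concave corners this is false.
\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem tolerates a corner along a hypersurface if the mean curvature does not increase as one crosses it towards infinity \cite{Miao,ST}. Such corners are called \emph{mean-convex}.
Frenck, Hanke and Hirsch \cite{FHH} found that mean-concave corners are tolerated too, as long as they are enclosed by mean-convex ones at which the squared mean curvature drops far enough. They call this the \emph{lock principle}.
Alves Sab\'in, Arloro, Qin and Wizel \cite{AAQW} then allowed the corners to come in any order, dropped the sign conditions on the curvatures, and brought in the distances between the corners through a Riccati equation.
Both papers rest on the theorem of Kazaras, Khuri and Lin on creased initial data \cite{KKL}, and so both require a spin structure.

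\medskip

Here we remove the spin assumption and show that the resulting criterion is necessary as well as sufficient. We also examine when the extreme values of the mean curvature can be replaced by pointwise ones.

\medskip

Throughout, $M$ is a connected manifold of dimension $n\ge3$, cut along disjoint nonempty closed hypersurfaces into pieces
\[
M=M_0\cup_{\Sigma_1}\dots\cup_{\Sigma_N}M_N .
\]
The metric $g$ is smooth up to the boundary on each piece, and both sides induce the same metric on each $\Sigma_i$. We write $R$ for the scalar curvature and assume that
\begin{itemize}
\item $M_0$ is complete and $M_1,\dots,M_{N-1}$ are compact,
\item $M_N$ is connected and asymptotically flat, with one end and ADM mass $m$.
\end{itemize}
The decay conditions are given in Section~\ref{sec:crease}.
Let $H_{i,-}$ and $H_{i,+}$ be the mean curvatures of $\Sigma_i$ in $M_{i-1}$ and in $M_i$. Both refer to the normal $\nu$ pointing into $M_i$, with the sign that is positive on large coordinate spheres. Put
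\[
\underline H_{i,-}:=\min_{\Sigma_i}H_{i,-},\qquad \overline H_{i,+}:=\max_{\Sigma_i}H_{i,+},\qquad [t]:=\max\{t,0\}.
\]
The simplest form of our result reads as follows.

\begin{theorem}\label{thm:simple}
Let $R\ge0$ on every piece, and put $\delta_i:=[\underline H_{i,-}]^2-[\overline H_{i,+}]^2$. If
\[
\delta_j+\delta_{j+1}+\dots+\delta_N\ge0\qquad\text{for }1\le j\le N,
\]
then $m\ge0$. If moreover $M_0$ is compact and $m=0$, then $(M,g)$ is isometric to $\R^n$.
\end{theorem}

In \cite[Theorem 1]{FHH}, $M$ is spin, all $H_{i,\pm}$ are positive, and the $\delta_i$ are first nonpositive and then nonnegative. In that case the inequality for $j=1$ implies the others.

\medskip

For the general form, fix real numbers $\delta_1,\dots,\delta_N$ and $\kappa_0,\dots,\kappa_{N-1}$, and numbers $L_1,\dots,L_{N-1}\ge0$. We say that $(M,g)$ \emph{obeys} $(\delta,\kappa,L)$ if $R\ge0$ on $M_N$, $R\ge\kappa_i$ on $M_i$, $\dist(\Sigma_i,\Sigma_{i+1})\ge L_i$, and every $\Sigma_i$ satisfies the uniform condition
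\begin{equation}\tag{U}\label{U}
[\underline H_{i,-}]^2-[\overline H_{i,+}]^2\ge\delta_i
\end{equation}
or the pointwise condition
\begin{equation}\tag{P}\label{P}
H_{i,-}\ge H_{i,+}\quad\text{and}\quad [H_{i,-}]^2-[H_{i,+}]^2\ge\delta_i\ge0\quad\text{on }\Sigma_i .
\end{equation}
Put $y_N:=0$. For $i=N,N-1,\dots,1$ in turn, test the inequality
\begin{equation}\label{eq:test}
y_i^2+\delta_i\ge\tfrac{n-1}{n}\,[-\kappa_{i-1}].
\end{equation}
If it holds and $i>1$, let $y_{i-1}$ be the value at time $L_{i-1}$ of the solution of
\begin{equation}\label{eq:riccati}
2y'=\kappa_{i-1}+\tfrac n{n-1}\,y^2
\end{equation}
with $y(0)=(y_i^2+\delta_i)^{1/2}$. If the solution has blown up by that time, stop. We call $(\delta,\kappa,L)$ \emph{admissible} if no test fails. For $\kappa=0$ and $L=0$ this is the hypothesis of Theorem~\ref{thm:simple}.

\begin{theorem}\label{thm:main}
Suppose that $(M,g)$ obeys an admissible triple $(\delta,\kappa,L)$. Then $m\ge0$ in each of the following cases.
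\begin{enumerate}[label=(\alph*)]
\item Every corner with $\delta_i>0$ satisfies \eqref{U}. If $H_{N,+}>0$, the corner $\Sigma_N$ is exempt from this requirement.
\item $M$ is spin.
\end{enumerate}
\end{theorem}

Admissibility cannot be weakened, and \eqref{P} has no analogue at mean-concave corners.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every triple which is not admissible is obeyed by a spin manifold with $m<0$, with $M_0$ compact, and with \eqref{U} at every corner. If all $\kappa_i\le0$, then all $H_{i,\pm}$ can be taken positive.
\item For every $C>0$ there is a metric on $\R^n$ with $N=2$, $R=0$, $H_{i,\pm}>0$ and $m<0$ such that
\[
\min_{\Sigma_2}\,(H_{2,-}^2-H_{2,+}^2)>C\max_{\Sigma_1}\,(H_{1,+}^2-H_{1,-}^2)>0 .
\]
\end{enumerate}
\end{theorem}

For spin manifolds with compact $M_0$ and \eqref{U} at every corner, Theorem~\ref{thm:main} is contained in \cite{AAQW}, up to borderline cases. That paper also has a pointwise condition, but it involves derivatives along $\Sigma_i$, whereas \eqref{P} does not.

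\medskip

To prove Theorem~\ref{thm:main}(a) we add a tensor $k=\frac f{n-1}g$, as in \cite{FHH,AAQW}. The new step is a smoothing of the resulting creases. For a symmetric $2$-tensor $k$ which is smooth on each piece, let
\[
2\mu=R+(\tr k)^2-|k|^2,\qquad J=\dv k-d\tr k .
\]
On the two sides of a corner $\Sigma$ put $\tau_\mp=\tr_\Sigma k$ and $\beta_\mp=k(\nu,\cdot)|_{T\Sigma}$. The \emph{crease condition} \cite[(1.7)]{KKL} asks for a function $\vartheta\in C^\infty(\Sigma)$ with
\begin{equation}\label{eq:crease}
\begin{gathered}
X^\pm:=e^{\pm\vartheta}(H_-\pm\tau_-)-(H_+\pm\tau_+)\ge0,\\
X^+X^-\ge|\beta_+-\beta_--d\vartheta|^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:crease}
Let $M_0$ be compact and let $(M,g,k)$ be asymptotically flat. Suppose that $\mu\ge|J|$ on every piece and that \eqref{eq:crease} holds at every corner. Then the ADM energy and momentum satisfy $E\ge|P|$.
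\end{theorem}

For spin manifolds this is due to \cite{KKL}, and Jang and Wood \cite{JW} treated the case $\vartheta=0$ by mollification. We reduce it to the smooth case, which is known in all dimensions by work of Brendle and Wang \cite{BW1,BW2} and of Hirsch, Khuri, Lesourd and Zhang \cite{HKLZ}.
Theorem~\ref{thm:main}(b) needs a different argument, in which a weighted inequality for the Dirac operator of the corners is handed outwards from each corner to the next.
We do not know whether the spin assumption in (b) can be dropped; see Section~\ref{sec:remarks}.

\section{Proof of Theorem \ref{thm:crease}}\label{sec:crease}

As in \cite{HKLZ}, asymptotic flatness means that $g-g_{\R^n}\in C^{6,\alpha}_{-q}$, $k\in C^{5,\alpha}_{-q-1}$ and $\mu,J\in C^{0,\alpha}_{-n-q_0}$ on the end, where $\frac{n-2}2<q<n-2$ and $q_0>0$. By \cite[Theorem 1.2]{HKLZ}, a smooth, complete, connected, one-ended asymptotically flat initial data set of dimension $n\ge3$ with $\mu\ge|J|$ has $E\ge|P|$.

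Put $c_n=\frac{2(n-1)}{n-2}$. The conformal change $\tilde g=u^{4/(n-2)}g$, $\tilde k=u^{2/(n-2)}k$ gives
\[
\tilde\mu=u^{-4/(n-2)}(\mu-c_nu^{-1}\Delta u),\qquad \tilde J=u^{-2/(n-2)}\bigl(J+c_nu^{-1}k(\nabla u,\cdot)\bigr).
\]
Hence
\begin{equation}\label{eq:conf}
u^{4/(n-2)}\bigl(\tilde\mu-|\tilde J|_{\tilde g}\bigr)\ge\mu-|J|+c_nu^{-1}\bigl(-\Delta u-|k|\,|du|\bigr).
\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that \eqref{eq:crease} holds along $\Sigma$, and that $\mu-|J|>\sigma$ on both sides of $\Sigma$ for some $\sigma\in\R$. Then $(g,k)$ can be modified in an arbitrarily small neighborhood of $\Sigma$ so that it is smooth and satisfies $\mu-|J|>\sigma$ there. If $k=0$ and $\vartheta=0$, then the new tensor $k$ is zero.
\end{lemma}

\begin{proof}
In Fermi coordinates write the two metrics as $dt^2+\gamma^\mp_t$, where $\gamma^-_0=\gamma^+_0=:\gamma$. Extend both, together with the tensors $k_\mp$, to a thin cylinder $[-t_0,t_0]\times\Sigma$. Fix a cutoff $\zeta(t)\in[0,1]$ with support in $(-t_0,t_0)$ and equal to $1$ near $0$. Put $s=t/\eps$, and let $\chi(s)$ be smooth and nondecreasing, with $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$. Define functions $\hat H,\hat\tau,\omega$ on $\R\times\Sigma$ by
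\begin{align*}
\hat H\pm\hat\tau&=e^{\pm\chi\vartheta}\bigl((1-\chi)(H_-\pm\tau_-)+\chi e^{\mp\vartheta}(H_+\pm\tau_+)\bigr),\\
\omega&=\int_0^s(\hat H-H_-)-s\chi\,(H_+-H_-).
\end{align*}
Note that $\omega$ vanishes for $s\le0$ and is independent of $s$ for $s\ge1$. Set $g_\eps=dt^2+\gamma_t$, and
\begin{align*}
\gamma_t&=e^{2\eps\zeta\omega/(n-1)}\bigl((1-\chi)\gamma_t^-+\chi\gamma_t^+\bigr),\\
k_\eps&=(1-\chi)k_-+\chi k_++\frac{\chi'\vartheta}{\eps}\,dt^2+\frac{\hat\tau-(1-\chi)\tau_--\chi\tau_+}{n-1}\,\gamma .
\end{align*}
These data are smooth and agree with the old ones near $t=\pm t_0$. Outside the layer $0\le t\le\eps$ we have $k_\eps=k$, and $g_\eps-g=O(\eps)$ in $C^2$.

Let $A=\frac12\partial_t\gamma_t$ and $H=\tr A$. Split $k_\eps$ into its $tt$-component $p$, its mixed part $\beta$, and its tangential part $k^\top$ with trace $\tau$. The constraints read
\begin{align*}
\mu&=-\partial_tH+p\tau+\tfrac12\bigl(R_{\gamma_t}-H^2-|A|^2+\tau^2-|k^\top|^2\bigr)-|\beta|^2,\\
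J(\partial_t)&=-\partial_t\tau+pH+\dv_{\gamma_t}\beta-\langle A,k^\top\rangle,\\
J|_{T\Sigma}&=\partial_t\beta-d_\Sigma p+H\beta+\dv_{\gamma_t}k^\top-d_\Sigma\tau .
\end{align*}
In the layer, $\gamma_t$, $A$, $\beta$, $k^\top$ and $p-\chi'\vartheta/\eps$ are smooth functions of $(s,\eps,x)$ up to $\eps=0$. At $\eps=0$ we have $\gamma_t=\gamma$, $H=\hat H$, $\tau=\hat\tau$ and $\beta=(1-\chi)\beta_-+\chi\beta_+$. Therefore
\begin{align*}
\mu\pm J(\partial_t)&=\frac{\chi'}\eps\,e^{\pm(\chi-1)\vartheta}X^\pm+O(1),\\
J|_{T\Sigma}&=\frac{\chi'}\eps\,(\beta_+-\beta_--d\vartheta)+O(1).
\end{align*}
The inequality $\mu\ge|J|$ says that the two numbers $\mu\pm J(\partial_t)$ are nonnegative and that their product is at least the squared norm of $J|_{T\Sigma}$. By \eqref{eq:crease}, the leading terms satisfy it with respect to $dt^2+\gamma$. Since $\gamma_t=\gamma+O(\eps)$, there is a constant $C>0$ independent of $\eps$ with
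\[
\mu-|J|\ge-C,\qquad |k_\eps|\le C/\eps\qquad\text{in the layer.}
\]

We now absorb this bounded error. Fix $B>C+|\sigma|$ and a compactly supported cutoff $\xi(s)\in[0,1]$ equal to $1$ on $[0,1]$. Let $U(s)$ solve $U''=-Be^{2Cs}\xi$ and vanish for very negative $s$. Then $U'$ is bounded, and $-U''-C|U'|\ge B/2$ on $[0,1]$. Put $u=1+\eps^2\zeta(t)U(t/\eps)$, so that $u-1$ and $du$ are $O(\eps)$. The expression $-\Delta u-|k_\eps||du|$ is at least $B/2-O(\eps)$ in the layer, and at least $-O(\eps)$ elsewhere. Since $c_n\ge2$, inequality \eqref{eq:conf} gives $\tilde\mu-|\tilde J|>\sigma$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crease}]
We make the energy condition strict by a conformal change which preserves \eqref{eq:crease}.
Since $q>\frac12$, the function $w=|x|^{2-n}-|x|^{3/2-n}$ satisfies
\begin{equation}\label{eq:super}
-\Delta w>|k|\,|dw|
\end{equation}
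on $\{|x|\ge r\}$ for large $r$, and $\partial_\nu w<0$ on $\{|x|=r\}$. Regarding this sphere as a further corner, with $\vartheta=0$, we may assume $M_N=\{|x|\ge r\}$.

Exchanging the two sides of a corner replaces $X^\pm$ by $e^{\pm\vartheta}X^\mp$ and preserves \eqref{eq:crease}. So we may regroup the components of the pieces by the least number of corners that separate them from $M_N$. For adjacent components these numbers differ by exactly one, by parity. Afterwards every component of $M_i$, $i<N$, meets $\Sigma_{i+1}$.

Put $\Sigma_0=\emptyset$. By \cite[Theorem 8.1]{Milnor}, $M_i$ carries a Morse function $\phi_i$ with values in $[0,1]$, equal to $0$ on $\Sigma_i$ and to $1$ on $\Sigma_{i+1}$, which has no critical points on the boundary and none of index $n$. By composing with a diffeomorphism which stretches a positive direction of the Hessian, we arrange that $\Delta\phi_i>0$ at each critical point. For large $\lambda$ we then have $\lambda|d\phi_i|^2+\Delta\phi_i>|k||d\phi_i|$ on $M_i$. Thus $w=A_i-B_ie^{\lambda\phi_i}$ satisfies \eqref{eq:super} whenever $B_i>0$, and $\partial_\nu w<0$ on $\Sigma_i$.

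For $i=N-1,\dots,0$ in turn, choose $B_i$ so small that the normal derivatives on the two sides of $\Sigma_{i+1}$ satisfy $e^{\pm\vartheta}\partial_\nu w_->\partial_\nu w_+$. Then choose $A_i$ so that $w$ is continuous.
Apply the conformal change with $u=1+\eps w$. By \eqref{eq:conf} we have $\tilde\mu>|\tilde J|$ on every piece. At each corner the forms $\beta_\mp$ are unchanged, and
\[
u^{2/(n-2)}\tilde X^\pm=X^\pm+c_n\eps u^{-1}\bigl(e^{\pm\vartheta}\partial_\nu w_--\partial_\nu w_+\bigr)\ge X^\pm .
\]
So \eqref{eq:crease} persists. Lemma~\ref{lem:smooth} now produces smooth asymptotically flat data with $\mu\ge|J|$ and energy-momentum $(E+2\eps,P)$. We apply \cite{HKLZ} and let $\eps\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:simple} and \ref{thm:main}(a)}

Both parts of Theorem~\ref{thm:main} start from the following construction; compare \cite[Lemma 2.1]{AAQW}. If $M_0$ is noncompact, the construction may replace it by a compact subdomain, and $\Sigma_0$ then denotes the new boundary. Otherwise $\Sigma_0=\emptyset$.

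\begin{lemma}\label{lem:lock}
Let $(M,g)$ obey an admissible triple, and let $\eta>0$. Then there are $j\in\{0,\dots,N\}$ and a positive function $f$ on $M_j\sqcup\dots\sqcup M_N$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $f$ is smooth on each piece, $f=\eta$ on $M_N$, and $R+\frac n{n-1}f^2>2|df|$.
\item Near $\Sigma_i$, $f$ equals constants $f_{i,\mp}$ on the two sides. For $i>j$, the difference $f_{i,-}^2-f_{i,+}^2$ equals $\delta_i$ if $\delta_i\le0$, and lies in $(0,\delta_i)$ if $\delta_i>0$.
\item $f>H_{j,+}$ on $\Sigma_j$, and $f_{i,+}\le\overline H_{i,+}$ for $i>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work inwards, and stop with $j=i$ as soon as $f_{i,+}>\overline H_{i,+}$. Until then we maintain $f_{i,+}>y_i$, which holds for $i=N$.

Choose $f_{i,-}>(y_i^2+\delta_i)^{1/2}$ in accordance with (ii). By \eqref{eq:test}, the solution $z$ of \eqref{eq:riccati} with $z(0)=f_{i,-}$ has $z'>0$ and blows up at a finite time $T$. If $i=1$ and $M_0$ is compact, take $f$ constant on $M_0$ and put $j=0$. If $i=1$ and $M_0$ is noncompact, cut it off at distance greater than $T$ from $\Sigma_1$.

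Let $d=\dist(\Sigma_{i-1},\Sigma_i)$ and $0<s<\min\{d,T\}$. By smoothing a truncated distance function we obtain $\rho\colon M_{i-1}\to[0,s]$ with $|d\rho|<1$, equal to $0$ near $\Sigma_i$ and to $s$ near $\Sigma_{i-1}$. Then $f=z\circ\rho$ satisfies (i). If $T\le d$, choose $s$ with $z(s)>\overline H_{i-1,+}$, so that the construction stops. If $T>d$, then $z(d)\ge z(L_{i-1})>y_{i-1}$, and we choose $s$ with $z(s)>y_{i-1}$.
\end{proof}

If $i>j$ and $\Sigma_i$ satisfies \eqref{U}, then (ii) and (iii) give
\begin{equation}\label{eq:ab}
\underline H_{i,-}>0,\qquad \underline H_{i,-}^2-f_{i,-}^2\ge\overline H_{i,+}^2-f_{i,+}^2\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $v$ be the harmonic function on $M_N$ with $v=0$ on $\Sigma_N$ and $v\to1$ at infinity. The metric $g'=(1-\eps v)^{4/(n-2)}g$ on $M_N$ has nonnegative scalar curvature and the same boundary metric as $g$. Its mass tends to $m$ as $\eps\to0$, so it suffices to show that this mass is nonnegative. By Hopf's lemma, its boundary mean curvature satisfies $H'\le H_{N,+}-2\eta$ for some $\eta>0$.

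Apply Lemma~\ref{lem:lock} to $g$ with this $\eta$, and put $k=\frac f{n-1}g$ on $M_j,\dots,M_N$. Then
\[
2\mu=R+\tfrac n{n-1}f^2,\qquad J=-df,\qquad \tau=f,\qquad\beta=0,
\]
so $\mu>|J|$. At a corner $\Sigma_i$, $i>j$, which satisfies \eqref{U}, take the constant angle given by
\[
e^\vartheta=(\overline H_{i,+}+f_{i,+})/(\underline H_{i,-}+f_{i,-}),
\]
as in \cite{FHH,AAQW}. Then $X^+\ge0$ by the choice of $\vartheta$, and $X^-\ge0$ by \eqref{eq:ab}. At a corner which satisfies \eqref{P} with $\delta_i=0$, take $\vartheta=0$.

The hypersurface $\Sigma_j$ bounds a compact manifold, for example a copy of $M_j\cup\dots\cup M_N\cup\{\infty\}$. Fill in $\Sigma_j$ with this manifold, using any metric that induces the given one on $\Sigma_j$. On the filling let $k=\frac f{n-1}g$, with $f$ a constant so large that $\mu>0$ and $H_-+f>0$. As a constant angle $\vartheta$ tends to $\infty$, we have $X^+\to\infty$ and $X^-\to f_{j,+}-H_{j,+}>0$. So \eqref{eq:crease} holds at $\Sigma_j$ too. We keep only the component containing the end.

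Finally, replace the data on $M_N$ by $(g',0)$. This only increases $X^\pm$ at $\Sigma_N$. Unless the exemption for $\Sigma_N$ is used, Theorem~\ref{thm:crease} completes the proof.

\medskip

It remains to treat the case where $\Sigma_N$ satisfies \eqref{P} and $H_{N,+}>0$. We use Jang's equation with Dirichlet data, following Liu and Yau \cite{LY}, and handle its regularization as in \cite[Lemma 2.1]{Chow}.
Take $\eta<\min H_{N,+}$, so that $j<N$. Let $\Omega$ be the compact region inside $\Sigma_N$ constructed above, and smooth its creases by Lemma~\ref{lem:smooth}. On $\partial\Omega$ we have $H>0$ and
\[
H^2-\tau^2\ge H_{N,+}^2-\eta^2\ge(H_{N,+}-\eta)^2>0 .
\]
For a function $u$ on $\Omega$ put
\[
\bar g=g+du^2,\quad W=\frac{\nabla u}{\sqrt{1+|du|^2}},\quad A=\frac{\nabla^2u}{\sqrt{1+|du|^2}},\quad Y=(A-k)(W,\cdot).
\]
Since $H>|\tau|$, the problem $\tr_{\bar g}(A-k)=tu$, $u|_{\partial\Omega}=0$ has a smooth solution for every small $t>0$ \cite[Lemma 2.2]{Eichmair}. From now on norms and operators refer to $\bar g$. The Schoen--Yau identity \cite{SY} gives
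\begin{align*}
\bar R-2|Y|^2+2\dv Y&=2(\mu-J(W))+|A-k|^2+t^2u^2+2tu\tr_{\bar g}k+2t\,du(W)\\
&\ge-Ct|u|,
\end{align*}
with $C$ independent of $t$. On $\partial\Omega$, with $u_\nu$ the $g$-normal derivative, the equation gives
\[
\bar H-Y(\bar\nu)=\sqrt{1+u_\nu^2}\,H-u_\nu\tau\ge\sqrt{H^2-\tau^2}\ge H'+\eta .
\]
Since $|du|\le1$, the function $F=(C+2)t^{1/3}(1+t^{2/3}u^2)^{1/2}$ satisfies $F^2-2|dF|\ge Ct|u|$. Fix $t$ so small that $F\le\eta$ on $\partial\Omega$.

Extend $\bar g$ to $M_N$ by $g'$, and extend $Y$ and $F$ by zero. The quadratic form
\[
Q(\phi)=\int4|d\phi|^2+4\phi\langle Y,d\phi\rangle+2|Y|^2\phi^2\ \ge\ 2\int|d\phi|^2
\]
has a minimizer among functions tending to $1$ at infinity. It is positive, by $Q(|\phi|)=Q(\phi)$ and Harnack's inequality, and it is smooth up to $\Sigma_N$ from both sides. It satisfies
\[
4\Delta\phi=(2|Y|^2-2\dv Y)\phi,\qquad 2(\partial_{\bar\nu}\phi_--\partial_{\bar\nu}\phi_+)=-Y(\bar\nu)\phi .
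\]
Its flux at infinity is $Q(\phi)/4\ge0$. So with $e^{\omega}=\phi^{2/(n-1)}$, the mass of $\tilde g=e^{2\omega}\bar g$ is at most that of $g'$. Put $\tilde f=e^{-\omega}F$. Using $2F|d\omega|\le\frac{F^2}{n-1}+(n-1)|d\omega|^2$, we find
\[
e^{2\omega}\Bigl(\tilde R+\tfrac n{n-1}\tilde f^2-2|d\tilde f|_{\tilde g}\Bigr)\ge\bar R-\frac{4\Delta\phi}\phi+F^2-2|dF|\ge0 .
\]
On $\Sigma_N$ we have $e^\omega(\tilde H_--\tilde H_+)=\bar H-Y(\bar\nu)-H'\ge F$. Hence Theorem~\ref{thm:crease} applies to $(\tilde g,\frac{\tilde f}{n-1}\tilde g)$ with $\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
The inequality is Theorem~\ref{thm:main}(a) with $\kappa=0$ and $L=0$. Let $M_0$ be compact and $m=0$. If $\delta_i=0$ and $\overline H_{i,+}>0$ for all $i$, then all corners are mean-convex. McFeron and Sz\'ekelyhidi \cite{MS} deduce from the smooth positive mass theorem that such a manifold with $R\ge0$ and $m=0$ is isometric to $\R^n$.

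Otherwise let $j$ be the largest index with $\delta_j\ne0$ or $\overline H_{j,+}\le0$. The corners beyond $\Sigma_j$ are mean-convex, so they satisfy \eqref{P} with $\delta_i=0$. Let $v$ be the weakly harmonic function on $M'=M_j\cup\dots\cup M_N$ with $v=0$ on $\Sigma_j$ and $v\to1$. It is piecewise smooth and its normal derivatives do not jump. So for small $\eps>0$ the metric $(1+\eps v)^{4/(n-2)}g$ on $M'$ has $R\ge0$, mean-convex corners and negative mass.

If $\overline H_{j,+}\le0$, double $M'$ along $\Sigma_j$ and extend $v$ as an odd function. The resulting metric is complete and has only mean-convex corners, contrary to Theorem~\ref{thm:main}(a).

Otherwise $\delta_j>0$, and we extend $v$ to $M$ by zero. This lowers $\delta_j$ by $O(\eps)$ and leaves the inner corners unchanged. If $j=1$, the triple remains admissible. If $j>1$, we take $L_{j-1}=\dist(\Sigma_{j-1},\Sigma_j)>0$. Then \eqref{eq:riccati} makes $y_{j-1}^2$ larger than the original $\delta_j$ for small $\eps$, so the triple is again admissible. This also contradicts Theorem~\ref{thm:main}(a).
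\end{proof}

\section{Proof of Theorem \ref{thm:main}(b)}

Let $S$ be the spinor bundle and $D$ the Dirac operator. We work on $S\otimes\mathbb C^2$, with the Pauli matrices $\sigma_1,\sigma_3$ acting on the second factor. On a closed hypersurface $\Sigma$ with normal $\nu$, the operator $\D=\nabla_\nu+\nu\cdot D+\frac H2$ is tangential, elliptic and self-adjoint, and it anticommutes with $\nu$. It is intrinsic, so the two sides of a corner give the same $\D$. For a constant $f>0$ put
\[
T_f=2\D+f\,\ii\nu\otimes\sigma_3,\qquad\Gamma=\ii\nu\otimes\sigma_1 .
\]
Then $T_f^2=4\D^2+f^2$, and $\Gamma$ is a self-adjoint involution which anticommutes with $T_f$.
For a smooth function $h>0$ on $\Sigma$, let $\I(f,h)$ be the statement
\[
\int_\Sigma h|\phi|^2\le\int_\Sigma h^{-1}|T_f\phi|^2\qquad\text{for all }\phi .
\]
It remains true when $h$ is decreased. By the spectral theorem for $h^{-1/2}T_fh^{-1/2}$, it holds if and only if $T_f-\lambda h$ is injective for all $\lambda\in(-1,1)$.

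Inequalities of this kind were proved for boundaries of compact domains by Hijazi and Montiel \cite{HM} and by Hijazi, Montiel and Raulot \cite{HMR1}. The next lemma carries them across a piece.

\begin{lemma}\label{lem:shell}
Let $\Omega$ be a compact spin manifold with boundary $\Sigma\sqcup\Sigma'$, where $\nu$ points inwards on $\Sigma$ and outwards on $\Sigma'$. Let $f>0$ be smooth, constant on $\Sigma$ and on $\Sigma'$, with $R+\frac n{n-1}f^2>2|df|$. Suppose that $\I(f,h)$ holds on $\Sigma$ for some $h\ge H$, and that $H>0$ on $\Sigma'$. Then $\I(f,H)$ holds on $\Sigma'$.
\end{lemma}

\begin{proof}
Let $\hat\nabla_X=\nabla_X-\frac{f}{2(n-1)}\,\ii X\otimes\sigma_3$, with Dirac operator $\hat D$. For a spinor $\psi$ define a vector field $V$ by $\langle V,X\rangle=\langle(\ii X\otimes\sigma_3)\psi,\psi\rangle$. Then $|V|\le|\psi|^2$ and
\[
|\hat\nabla\psi|^2-|\hat D\psi|^2=|\nabla\psi|^2-|D\psi|^2-\tfrac n{4(n-1)}f^2|\psi|^2+\tfrac f2\dv V .
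\]
So the Lichnerowicz formula shows that every $\psi\in H^1$ with $\hat D\psi=0$ satisfies
\begin{equation}\label{eq:lich}
\frac12\int_\Omega\Bigl(R+\tfrac n{n-1}f^2-2|df|\Bigr)|\psi|^2\le q_{\Sigma'}-q_\Sigma,
\end{equation}
where $q_\Sigma$ and $q_{\Sigma'}$ are the integrals of $\langle(T_f-H)\psi,\psi\rangle$ over $\Sigma$ and $\Sigma'$.

On the boundary write $\psi^\pm=\frac12(1\pm\Gamma)\psi$. Given a smooth $\phi=\phi^+$ on $\Sigma'$, consider the problem
\begin{equation}\label{eq:bvp}
\hat D\psi=0,\qquad\psi^+=\phi\ \text{ on }\Sigma',\qquad\psi^+-T_f^{-1}(h\psi^-)=0\ \text{ on }\Sigma .
\end{equation}
The corresponding map $H^1\to L^2\oplus H^{1/2}$ is a compact perturbation of $\psi\mapsto(D\psi,\psi^+|_{\partial\Omega})$. On the eigenspaces of $\sigma_1$, the latter splits into the two Dirac problems with boundary conditions $\ii\nu\cdot\psi=\pm\psi$. These are elliptic and adjoint to each other \cite{BB}. So \eqref{eq:bvp} is a Fredholm problem of index zero.

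A solution of \eqref{eq:bvp} has $\psi^-=h^{-1}T_f\psi^+$ on $\Sigma$. Therefore
\begin{align*}
q_\Sigma&\ge\int_\Sigma2\re\langle T_f\psi^+,\psi^-\rangle-h|\psi|^2=\int_\Sigma h^{-1}|T_f\psi^+|^2-h|\psi^+|^2\ge0,\\
q_{\Sigma'}&=\int_{\Sigma'}2\re\langle T_f\phi,\psi^-\rangle-H|\psi|^2\le\int_{\Sigma'}H^{-1}|T_f\phi|^2-H|\phi|^2 .
\end{align*}
If $\phi=0$, then \eqref{eq:lich} forces $\psi=0$. Hence \eqref{eq:bvp} is solvable for every $\phi=\phi^+$, and \eqref{eq:lich} shows that the last integral is nonnegative. The same argument with $-\Gamma$ treats $\phi=\phi^-$. Since $T_f$ exchanges the eigenspaces of $\Gamma$, the two inequalities add up to $\I(f,H)$.
\end{proof}

The following lemma is the reason why pointwise bounds suffice at mean-convex corners. For boundaries of initial data sets, the analogous conclusion with $f_+=0$ has been obtained from Jang's equation \cite{HMR2,Chow}. Here we need $f_+>0$.

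\begin{lemma}\label{lem:jump}
Let $f_-^2=f_+^2+c^2$ with $f_\pm,c>0$, and let $h>c$. Then $\I(f_-,h)$ implies $\I(f_+,\sqrt{h^2-c^2})$.
\end{lemma}

\begin{proof}
Write $T=T_{f_+}$. Each of the operators $T\pm c\Gamma=2\D+\ii\nu\otimes(f_+\sigma_3\pm c\sigma_1)$ is conjugate to $T_{f_-}$ by a constant unitary map of $\mathbb C^2$. So $T\pm c\Gamma-th$ is injective for $0\le t<1$. Consider
\[
\mathcal L_t=T\,(th+c)^{-1}\,T+c-th,\qquad0\le t\le1 .
\]
These operators are elliptic, self-adjoint and bounded below, and they commute with $\Gamma$. If $\mathcal L_t\phi=0$ and $\Gamma\phi=\pm\phi$, then
\[
(T\pm c\Gamma-th)\bigl(\phi+(th+c)^{-1}T\phi\bigr)=\mathcal L_t\phi=0 .
\]
For $t<1$ this gives $\phi=0$, because $\phi$ and $T\phi$ lie in opposite eigenspaces of $\Gamma$. Thus the lowest eigenvalue of $\mathcal L_t$ does not vanish for $t<1$. It is continuous in $t$ and positive for $t=0$. Hence $\mathcal L_1\ge0$, that is,
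\[
\int_\Sigma(h-c)|\phi|^2\le\int_\Sigma\frac{|T\phi|^2}{h+c}\qquad\text{for all }\phi .
\]
If $T\phi=\lambda\sqrt{h^2-c^2}\,\phi$ with $\phi\ne0$, then the right side is $\lambda^2$ times the left side. So $|\lambda|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\eta>0$, and take $j$ and $f$ from Lemma~\ref{lem:lock}. If $i>j$ and $\Sigma_i$ satisfies \eqref{P} with $\delta_i=0$, then $f$ is constant near $\Sigma_i$. We remove each such corner by Lemma~\ref{lem:smooth}, with $k=0$ and $\sigma=-\frac n{2(n-1)}f^2$. At the remaining corners with $i>j$ we have $H_{i,-}>0$.

We claim that on $\Sigma_j$ and on each remaining corner beyond it, $\I(f_{i,+},h_i)$ holds for some positive $h_i\ge H_{i,+}$. On $\Sigma_j$ we can take $h_j=f_{j,+}$, since $T_f^2\ge f^2$. If the claim holds on the hypersurface preceding $\Sigma_i$, then Lemma~\ref{lem:shell} gives $\I(f_{i,-},H_{i,-})$.

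If $\Sigma_i$ satisfies \eqref{U}, we decrease $H_{i,-}$ to its minimum. With \eqref{eq:ab} this yields
\[
4\D^2\ge\underline H_{i,-}^2-f_{i,-}^2\ge\overline H_{i,+}^2-f_{i,+}^2,
\]
which is the claim with $h_i=\overline H_{i,+}$. If $\Sigma_i$ satisfies \eqref{P} with $\delta_i>0$, we apply Lemma~\ref{lem:jump} with $c^2=f_{i,-}^2-f_{i,+}^2\in(0,\delta_i)$. It gives the claim with $h_i=(H_{i,-}^2-c^2)^{1/2}>[H_{i,+}]$.

One more application of Lemma~\ref{lem:shell} gives $\I(\eta,H)$ on every large coordinate sphere $S_r$. Let $\eta\to0$ and put $\mathcal B=2\D-H=2(\nabla_\nu+\nu\cdot D)$. We obtain
\[
0\le\int_{S_r}H^{-1}|2\D\phi|^2-H|\phi|^2=\int_{S_r}H^{-1}|\mathcal B\phi|^2+2\re\langle\mathcal B\phi,\phi\rangle .
\]
Take $\phi\neq0$ constant in the orthonormal frame obtained from the asymptotic chart. Then $\mathcal B\phi=O(r^{-q-1})$, so the first term on the right contributes $O(r^{n-2-2q})$, which tends to zero. The second is Witten's boundary integral, which converges to a positive multiple of $m$ \cite{Bartnik}. Hence $m\ge0$.
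\end{proof}

This proof needs decay of only two derivatives of $g$, together with integrability of $R$ on the end.

\section{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of (a)]
Let \eqref{eq:test} fail at $i=j$, and put $\lambda^2=\frac{n-1}n[-\kappa_{j-1}]$. Run the recursion again with $y_N=\eta>0$. For small $\eta$, all values down to $y_j$ are positive and finite, and still $y_j^2+\delta_j<\lambda^2$.

Consider metrics $ds^2+\rho(s)^2g_{S^{n-1}}$ with $s$ increasing inwards. Such a metric has $R=\kappa_i$ if the mean curvature $H$ of its spheres satisfies
\[
2H'=\kappa_i+\tfrac n{n-1}H^2-(n-1)(n-2)\rho^{-2},\qquad(\rho^{-1})'=\tfrac H{n-1}\,\rho^{-1}.
\]
Let $M_N$ be the region $\rho\ge r$ in the Schwarzschild manifold of mass $-\eta^2r^n/(2(n-1)^2)$. Then $H_{N,+}^2=\eta^2+(n-1)^2r^{-2}$. For $i=N,\dots,j+1$ put $H_{i,-}=(H_{i,+}^2+\delta_i)^{1/2}$, and construct $M_{i-1}$ by solving the system, with $\kappa_{i-1}$, for time $L_{i-1}+1/r$. As $r\to\infty$, the solutions $(H,\rho^{-1})$ converge to $(y,0)$. So for large $r$ they exist, $H$ is positive, and
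\begin{equation}\label{eq:fail}
H_{j,+}^2+\delta_j<\lambda^2 .
\end{equation}
It remains to fill in the round sphere $\Sigma_j$.

We place the inner corners on a thin tube $dt^2+\eps^2\varphi(t)^2g_{S^{n-1}}$. Here $\varphi>0$ is continuous, piecewise smooth and constant near the ends of an interval. It has $j-1$ kinks, whose distances from each other and from the ends exceed all $L_i$. The slopes at the kinks are positive and chosen so that \eqref{U} holds. For small $\eps$ the scalar curvature exceeds all $\kappa_i$. Closing both ends with torpedo caps of radius $O(\eps)$, we obtain a sphere $Z$ with $R>\max\kappa_i$ and corners $\Sigma_1,\dots,\Sigma_{j-1}$.

Suppose that $\kappa_{j-1}\le0$. In the space form of scalar curvature $\kappa_{j-1}$, the geodesic ball with boundary $\Sigma_j$ has $H^2=\lambda^2+(n-1)^2\rho^{-2}$. The inequality $H>\lambda$ persists if we slightly increase the curvature, and by \eqref{eq:fail} it implies \eqref{U} at $\Sigma_j$. Fill in $\Sigma_j$ with the connected sum of this ball and $Z$, formed in the outer cap. The construction of Gromov and Lawson \cite{GL} preserves the strict bound $R>\kappa_{j-1}$.

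Suppose that $\kappa_{j-1}>0$. Then $\lambda=0$, and \eqref{eq:fail} implies \eqref{U} whatever $H_{j,-}$ is. We use a collar in the manner of Shi, Wang and Wei \cite{SWW}. Let $\gamma_0$ be the metric of $\Sigma_j$. By the Nash--Kuiper theorem, $(S^{n-1},2\gamma_0)$ has a $C^1$ isometric embedding into the outer cap of $Z$. A smooth $C^1$-approximation induces a metric $\gamma_1>\gamma_0$. Remove the part of the cap which it encloses, and attach the end $s=1$ of the collar
\[
\eps^2e^{2\Lambda s}ds^2+\gamma_s,\qquad\gamma_s=(1-s)\gamma_0+s\gamma_1,\quad0\le s\le1,
\]
with a new parameter $\eps$. The collar has scalar curvature
\[
R_{\gamma_s}+\eps^{-2}e^{-2\Lambda s}\bigl(\Lambda\tr_{\gamma_s}(\gamma_1-\gamma_0)+O(1)\bigr),
\]
where $O(1)$ is independent of $\Lambda$ and $\eps$. Choose first $\Lambda$ large and then $\eps$ small. Then $R>\kappa_{j-1}$ on the collar, and the corner at $s=1$ is mean-convex. Lemma~\ref{lem:smooth} removes this corner.
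\end{proof}

\begin{proof}[Proof of (b)]
Let $\Sigma_2$ be the unit sphere and $\Sigma_1$ the concentric ellipsoid with semi-axes $\frac12,\dots,\frac12,t$. Their Euclidean mean curvatures $H$ are positive. On the part of $\Sigma_1$ lying over the disc of radius $\frac14$ we have $H=O(t)$. So we can fix $t$ with
\[
\int_{\Sigma_1}H^{-1}>2C\int_{\Sigma_2}H^{-1}.
\]
Let $\varrho=-1/H$ on $\Sigma_1$ and $\varrho=2C/H$ on $\Sigma_2$, and let $w$ be the single layer potential with density $\varrho$. It is harmonic off the two hypersurfaces, and $\partial_\nu w_--\partial_\nu w_+=\varrho$. The metric $(1+\eps w)^{4/(n-2)}g_{\R^n}$ has $R=0$, and its mass is a positive multiple of $\eps\int\varrho<0$. Moreover $H_\pm=H+O(\eps)$ and
\[
H_-^2-H_+^2=2c_n\eps H\varrho+O(\eps^2).
\]
Since $H\varrho$ equals $-1$ on $\Sigma_1$ and $2C$ on $\Sigma_2$, every small $\eps>0$ gives the required metric.
\end{proof}

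\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=.5em]
\item One would like Theorem~\ref{thm:main} with neither (a) nor (b) assumed. Part (a) gives this for the basic lock, a mean-concave corner inside a mean-convex one with positive mean curvatures. The main case left open is a non-spin manifold with an inner corner which has $\delta_i>0$ and satisfies only \eqref{P}. We have no substitute for Lemma~\ref{lem:jump} without spinors.

\item The crease condition for $k=\frac f{n-1}g$ cannot replace that lemma. Suppose that $f_-\ne f_+$ are nonnegative constants, $H_\pm>f_\pm$, and $H_-^2-f_-^2=H_+^2-f_+^2$. Then \eqref{eq:crease} forces $X^\pm=0$ and $d\vartheta=0$, so $H_\pm$ must be locally constant.

\item Theorem~\ref{thm:sharp}(a) establishes optimality among criteria that use only $(\delta,\kappa,L)$. It does not exclude better criteria that use more information, such as the individual values of $\underline H_{i,-}$ and $\overline H_{i,+}$.
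\end{enumerate}

\begin{thebibliography}{AAQW26}
\bibitem[AAQW26]{AAQW} C. Alves Sab\'in, A. Arloro, B. Qin, E. Wizel, \emph{A positive mass theorem for manifolds with multiple corners}, arXiv:2611.36710.
\bibitem[BB12]{BB} C. B\"ar, W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. 17 (2012).
\bibitem[Bar86]{Bartnik} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986).
\bibitem[BW26a]{BW1} S. Brendle, Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.
\bibitem[BW26b]{BW2} S. Brendle, Y. Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.
\bibitem[Cho26]{Chow} T.-K. A. Chow, \emph{Total mean curvature and rigidity for complete spin initial data sets}, arXiv:2612.19023.
\bibitem[Eic09]{Eichmair} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009).
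\bibitem[FHH26]{FHH} G. Frenck, B. Hanke, S. Hirsch, \emph{The lock principle for scalar curvature}, arXiv:2602.10932.
\bibitem[GL80]{GL} M. Gromov, H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).
\bibitem[HM15]{HM} O. Hijazi, S. Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, arXiv:1502.04859.
\bibitem[HMR15a]{HMR1} O. Hijazi, S. Montiel, S. Raulot, \emph{A holographic principle for the existence of imaginary Killing spinors}, arXiv:1502.04091.
\bibitem[HMR15b]{HMR2} O. Hijazi, S. Montiel, S. Raulot, \emph{On a Liu--Yau type inequality for surfaces}, arXiv:1502.04087.
\bibitem[HKLZ26]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.
\bibitem[JW26]{JW} H. C. Jang, A. F. Wood, \emph{A spacetime positive mass theorem with corners via mollification}, arXiv:2607.19320.
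\bibitem[KKL25]{KKL} D. Kazaras, M. Khuri, M. Lin, \emph{The positive mass theorem for creased initial data}, arXiv:2508.17585.
\bibitem[LY06]{LY} C.-C. M. Liu, S.-T. Yau, \emph{Positivity of quasi-local mass II}, J. Amer. Math. Soc. 19 (2006).
\bibitem[MS11]{MS} D. McFeron, G. Sz\'ekelyhidi, \emph{On the positive mass theorem for manifolds with corners}, arXiv:1104.2258.
\bibitem[Mia02]{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).
\bibitem[Mil65]{Milnor} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.
\bibitem[SY81]{SY} R. Schoen, S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).
\bibitem[ST02]{ST} Y. Shi, L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002).
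\bibitem[SWW22]{SWW} Y. Shi, W. Wang, G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. 784 (2022).
\end{thebibliography}

\end{document}
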